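# The Einstein-Podolsky-Rosen paradox: from inference to secret keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every violation of the inferred Heisenberg inequality, $\Delta_{inf}x\,\Delta_{inf}p<1$, yields a secret key at a positive rate when the source and the steering party's detector are both untrusted. The best previous guarantee required this product to be below $2/e$. The new condition cannot be relaxed: for Gaussian states and measurements, the EPR paradox is necessary and sufficient for one-sided device-independent key distribution. For two binary measurements, a key can likewise be distilled exactly when there is steering. This fixes the noise threshold of one-sided device-independent BB84 at $(2-\sqrt2)/4\approx14.64\%$. The protocol uses two-way classical communication. It is secure against coherent attacks, provided the untrusted device keeps no memory between blocks of signals.

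**Contents:** I. Introduction. II. Key distribution with an untrusted receiver. III. A criterion for a secret key. IV. The continuous variable EPR paradox. V. Discrete spin variables. VI. Outlook.

## I. Introduction

Einstein, Podolsky and Rosen (1935) considered an observer who can predict either the position or the momentum of a distant particle. Reid (1989) made their argument testable with imperfect predictions, by comparing the product $\mathcal E$ of the two inference errors with the Heisenberg bound. The Colloquium of Reid *et al.* (2009) develops the resulting criterion $\mathcal E<1$. Wiseman, Jones and Doherty (2007) showed that it characterizes steering for Gaussian states and measurements.

An observer who predicts this well should be hard for an eavesdropper to imitate, and Reid (2000) proposed basing cryptography on that fact. The idea matured into *one-sided device-independent* key distribution, where only the steered party's apparatus is trusted (Tomamichel and Renner, 2011; Branciard *et al.*, 2012; Furrer *et al.*, 2012). Steering is necessary for this task, but the security proofs have needed more. For quadratures, Walk *et al.* (2016) obtained the key rate $\log_2(2/e\mathcal E)$, and Kogias *et al.* (2015) related it to a measure of Gaussian steering. This rate is positive only for $\mathcal E^2<0.541\ldots$. The directly measured values $\mathcal E^2=0.70$ and $0.58$ recorded in the Colloquium both lie in the gap.

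There is a similar gap for spins. Steering with the two BB84 bases persists up to an error rate of $14.64\%$, whereas the entropic uncertainty relation gives a key up to $11\%$. Beigi and Tomamichel (2026) have recently established the $11\%$ figure for very general untrusted devices. Masini and Sarkar (2024) and Bluhm *et al.* (2026) have developed numerical bounds on key rates. It is not automatic that such gaps can be closed, since some entangled states have no distillable key at all (Blakaj *et al.*, 2026).

Here we close both gaps. The EPR paradox itself, with no additional margin, is enough for a secret key.

Our tool is advantage distillation, introduced by Maurer (1993). Tan, Lim and Renner (2020), Hahn and Tan (2022) and Stasiuk, Lütkenhaus and Tan (2022) analyzed it for untrusted devices under collective attacks. Their repetition-code protocol requires a bound on the eavesdropper's information about one prescribed pair of outcome strings. An EPR test does not directly supply such a bound, because it does not reveal *which* outcomes the eavesdropper confuses. We therefore sample all pairs of values of a likelihood statistic. The sampling probabilities are chosen so that the secrecy contributed by the different pairs adds up to a quantity that the EPR test does measure.

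Section II defines the task and recalls why steering is necessary. Section III derives a general criterion for a key, with a finite-size security proof. Sections IV and V apply it to quadratures and to spins.

## II. Key distribution with an untrusted receiver

### A. The EPR inequality

Alice holds a mode with quadratures $[\hat x,\hat p]=2i$. Bob has a device with two settings, which we call *key* and *test*. From the first he forms an estimate $x_{est}$ of her $x$, and from the second an estimate $p_{est}$ of her $p$. Writing $\Delta^2_{inf}x=\langle(x-x_{est})^2\rangle$, and similarly for $p$, the EPR criterion is

$$\mathcal E=\Delta_{inf}x\,\Delta_{inf}p<1. \tag{1}$$

The state, Bob's measurements and his estimates are arbitrary. We assume only that $x$ and $p$ have finite second moments.

### B. Devices, attacks and security

In the *honest* realization, Alice and Bob receive independent copies of a given state, and Bob's device performs given measurements on each copy. The protocol may be designed for these statistics. Its security must hold for every attack of the following kind.

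The signals are divided into $N$ blocks of $n$ pairs. Eve prepares any joint state of $A_1B_1\cdots A_NB_N$ and her own system $E$. Alice's operations on $A_i$ are trusted. For block $i$, Bob's device performs on $B_i$ a measurement that depends on that block's setting. These measurements are unknown, can differ between blocks, and can act jointly within a block. Bob's and Eve's Hilbert spaces may have any finite or countable dimension.

The device thus has no memory from one block to the next. Independence of successive measurements is also assumed by Branciard *et al.* (2012) and Walk *et al.* (2016). As usual, the laboratories do not leak, random choices and classical processing are trusted, and the public channel is authenticated.

A protocol producing $\ell$-bit keys has *error* $\epsilon$ if three conditions hold:

- The honest realization aborts with probability at most $\epsilon$.
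- For every attack, the probability of not aborting and producing different keys is at most $\epsilon$.
- For every attack, the unnormalized non-aborting state of Alice's key and all of Eve's information is within trace distance $\epsilon$ of one with a uniform, independent key.

A realization *yields a key* if $\epsilon\to0$ can be achieved at a positive rate $\ell/nN$.

We use the leftover hash lemma in the following form (Renner, 2005; König, Renner and Schaffner, 2009; for infinite dimensions, Berta, Furrer and Scholz, 2016). Suppose Eve's joint probability of not aborting and guessing Alice's string is at most $p_g$. Then two-universal hashing to $\ell$ bits meets the third condition with distance at most $\frac12\sqrt{2^\ell p_g}$.

### C. No key without steering

Suppose that Alice's unnormalized states, conditioned on Bob's outcome $o$ for setting $j$, have a local hidden state model,

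$$\sigma_{o|j}=\int d\lambda\,P(\lambda)P(o|j,\lambda)\,\rho_\lambda. \tag{2}$$

We recall the standard attack. For each signal Eve draws $\lambda$, sends $\rho_\lambda$ to Alice, and has Bob's device respond according to $P(o|j,\lambda)$. This reproduces the honest statistics of any protocol.

Given all the values of $\lambda$, Alice and Bob are independent. They remain so when we also condition on their public discussion. Eve can therefore sample a string that matches Alice's key exactly as often as Bob's does. This gives $1-2\epsilon\le2^{-\ell}+\epsilon$. For $\epsilon<1/6$, not even one secret bit can be produced.

## III. A criterion for a secret key

### A. Visibility and overlap

Let Bob's key and test settings have finite sets of outcomes $k$ and $y$. Denote Alice's honest unnormalized conditional states by $\sigma_k$ and $\sigma'_y$. Choose a unitary $U$ and a finite projective measurement $\{M_m\}$ for Alice, and numbers $w(y)$ with $|w(y)|\le1$. Define the *visibility*

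$$\mathcal V=\Big|\sum_y w(y)\,\mathrm{Tr}(U\sigma'_y)\Big|. \tag{3}$$

We absorb a phase into $w$ so that the sum is nonnegative.

If Alice applies $U^c$, with $c=0$ or $1$, before measuring, the outcomes have distribution

$$P_c(m,k)=\mathrm{Tr}\big(M_mU^c\sigma_kU^{-c}\big).$$

Define the Bhattacharyya *overlap*

$$\mathcal B=\sum_{m,k}\sqrt{P_0(m,k)P_1(m,k)}. \tag{4}$$

A small overlap means that Bob can infer $c$ once Alice announces $m$. A large visibility means that he could instead have nearly undone the effect of $U$. The rest of this Section establishes the following.

**Key criterion. If $\mathcal V>\mathcal B$, the realization yields a key.** More precisely, let $n,L\ge1$ be integers with $\mathcal B^n\le2^{-L}$, and put

$$v=\mathcal V^n,\qquad b=2^{-L},\qquad J=2L+1.$$

Whenever

$$R=\frac{b\,(v-10J^2b)}{5Jn} \tag{5}$$

is positive, $R$ secret bits per pair are achievable, with error exponentially small in $N$.

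The first statement follows from the second. Take $\mathcal B<\beta<\mathcal V$ and $L=\lfloor n\log_2(1/\beta)\rfloor$. Then $v/b\ge\frac12(\mathcal V/\beta)^n$ grows exponentially with $n$, while $J$ grows linearly.

### B. A two-way protocol

For the remainder of this Section, $U$, $M_m$, $P_c$, $w$, $m$, $k$ and $y$ refer to a whole block, and are the $n$-fold products of the quantities above. The honest block has visibility $v$ and overlap at most $b$.

Let $S(m,k)$ be the integer in $[-L,L]$ nearest to $\frac12\log_2[P_0(m,k)/P_1(m,k)]$. Put $S=0$ if both probabilities vanish. We write $P_c(s)$ for the honest probability that $S=s$.

If $S(m,k)=s<L$, then $P_0(m,k)\le2^{s+1/2}\sqrt{P_0(m,k)P_1(m,k)}$. The value $s=L$ contributes at most $b$ to the mean of $2^{-S}$. That mean is therefore at most $(\sqrt2+1)b$. Together with the symmetric argument for $P_1$, this gives

$$\sum_s2^{-s}P_0(s)\le3b,\qquad\sum_s2^{s}P_1(s)\le3b. \tag{6}$$

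Set $\kappa=b/(12J)$. After the signals have arrived, Alice independently assigns each block a role, and announces it. Each block receives a weight $g>0$, determined by its public record.

(1) **Key blocks.** Alice chooses integers $-L\le t<s\le L$ together with a private bit $c$. The triple $(s,t,c)$ has probability $\kappa_c$, where

$$\kappa_0=\kappa2^{-t},\qquad\kappa_1=\kappa2^{s}. \tag{7}$$

She applies $U^c$, measures $m$, and announces $s,t,m$. Bob uses the key setting and computes $S$. He announces only whether $S\in\{s,t\}$, in which case the block is *accepted*. His raw bit is $0$ if $S=s$ and $1$ if $S=t$, and Alice's is $c$. An accepted block has $g=1-2^{t-s}$, and a rejected one has $g=1$.

(2) **Test blocks**, with probability $1/3$. Bob uses the test setting and announces $y$. Alice measures $U$, obtains a point $u$ of its spectrum, and announces a random sign $q$ with mean $\mathrm{Re}[w(y)u]$. The weight is $g=1+6\kappa q$.

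(3) **Check blocks**, with probability $1/6$ for each value of $c$. Alice applies $U^c$, measures $m$, and announces $c$ and $m$. Bob uses the key setting and announces $S$. The weight is $g=1-\frac b2 2^{-S}$ for $c=0$, and $g=1-\frac b2 2^{S}$ for $c=1$.

(4) **Idle blocks** take the remaining probability, and have $g=1$.

The probabilities (7) sum to at most $2J\kappa2^{L+1}=1/3$, so this assignment is possible. Every weight lies between $1/2$ and $3/2$. Alice and Bob abort unless

$$\sum_{i=1}^N\ln g_i\ge N\theta,\qquad\theta=\frac{bv}{6J}-3b^2. \tag{8}$$

Otherwise they correct errors in their raw strings, verify the result, and hash.

Postselection onto two values for each party is the device behind the classical positivity criteria of Orlitsky and Wigderson (1993) and Gohari, Günlü and Kramer (2020). There Eve's channel is known, so that a good pair can be chosen in advance. The probabilities (7) remove the need for that knowledge.

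### C. Eve's guessing probability

Consider an arbitrary attack. Let $z=(z_1,\dots,z_N)$ be the public record, and let $p(z)$ be the joint probability that $z$ occurs and that Eve guesses all of Alice's accepted bits. We shall prove that

$$\sum_z\Big(\prod_i g(z_i)\Big)\,p(z)\le1. \tag{9}$$

The argument is one of complementarity, in the spirit of Koashi (2009). The use of multiplicative weights follows the estimation factors of Zhang, Fu and Knill (2020).

*Operators for one block.* By Naimark's theorem we may enlarge $B_i$ so that the key measurement $\{F_k\}$ is projective. Let $\{F'_y\}$ be the test measurement. Define

$$W=\sum_yw(y)F'_y,\qquad F^m_s=\sum_{k:\,S(m,k)=s}F_k,\qquad\Pi_s=\sum_mM_m\otimes F^m_s.$$

Then $\|W\|\le1$, and the $\Pi_s$ are projectors summing to the identity. For an operator $O$ we write $\mathrm{Re}\,O=(O+O^\dagger)/2$.

Represent Alice's bit by a qubit $C$. An accepted key block with record $z_i=(s,t,m)$ is described by the operator

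$$K_{z_i}=\sum_c\sqrt{\kappa_c}\,|c\rangle\otimes\big[M_m\otimes(F^m_s+F^m_t)\big]U^c,$$

followed by measurement of $C$. Bob's finer measurement of $k$ does not affect the joint state of Alice's bit, the record and Eve. For any other record, let $K_{z_i}$ be the square root of its POVM element on $A_iB_i$. Then $\sum_{z_i}K_{z_i}^\dagger K_{z_i}=1$.

For an accepted block define $\mu=2^{(t-s)/2}<1$ and the following operator on $CB_i$:

$$T=|0\rangle\langle1|\otimes F^m_sWF^m_t+|1\rangle\langle0|\otimes F^m_tW^\dagger F^m_s. \tag{10}$$

It is Hermitian, $\|T\|\le1$, and $\langle c|T|c\rangle=0$. For other records put $\mu T=0$.

*A bound on guessing.* Fix $z$. Dilate Eve's measurement, which may depend on $z$, to a projective one $\{G_{\mathbf c}\}$. A correct guess corresponds to the projector $\Lambda=\sum_{\mathbf c}|\mathbf c\rangle\langle\mathbf c|\otimes G_{\mathbf c}$.

The positive invertible operator $Y=\bigotimes_i(1+\mu_iT_i)$ does not act on Eve's system, and $\langle\mathbf c|Y|\mathbf c\rangle=1$. Since the $G_{\mathbf c}$ are mutually orthogonal, $\Lambda Y\Lambda=\Lambda$. Hence $\|Y^{1/2}\Lambda\|\le1$, so $Y^{1/2}\Lambda Y^{1/2}\le1$, and finally $\Lambda\le Y^{-1}$.

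The operator $Y^{-1}$ is a tensor product over blocks. The left side of (9) is therefore at most $\mathrm{Tr}(\rho\bigotimes_i\Gamma_i)$, where $\rho$ is the state that Eve gave to Alice and Bob, and

$$\Gamma_i=\sum_{z_i}g(z_i)\,K_{z_i}^\dagger(1+\mu T)^{-1}K_{z_i}\ge0.$$

It remains to prove $\Gamma_i\le1$.

*Adding the contributions.* We compare each term of $\Gamma_i$ with the corresponding term of $\sum K^\dagger K=1$. An accepted block has $g=1-\mu^2$. For $|\tau|\le1$ we have $(1-\mu^2)/(1+\mu\tau)\le1-\mu\tau$, so

$$g\,(1+\mu T)^{-1}\le1-\mu T.$$

The choice (7) makes $\mu\sqrt{\kappa_0\kappa_1}=\kappa$ for *every* pair $(s,t)$. Summing over $m$ then gives

$$\sum_m\mu\,K^\dagger TK=2\kappa\,\mathrm{Re}(\Pi_sW\Pi_tU).$$

The test blocks add $2\kappa\,\mathrm{Re}(WU)$. Since $b/12=\kappa J$, the check blocks subtract $\kappa JD$, where

$$D=\sum_s\big(2^{-s}\Pi_s+2^sU^\dagger\Pi_sU\big).$$

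Using $WU=\sum_{s,t}\Pi_sW\Pi_tU$, we find

$$\begin{aligned}\Gamma_i&\le1+2\kappa\,\mathrm{Re}(WU)-2\kappa\sum_{s>t}\mathrm{Re}(\Pi_sW\Pi_tU)-\kappa JD\\&=1+2\kappa\sum_{s\le t}\mathrm{Re}(\Pi_sW\Pi_tU)-\kappa JD.\end{aligned} \tag{11}$$

Now expand $O^\dagger O\ge0$ for $O=2^{-s/2}\Pi_s-2^{s/2}W\Pi_tU$, and use $W^\dagger W\le1$. For $s\le t$ this yields

$$2\,\mathrm{Re}(\Pi_sW\Pi_tU)\le2^{-s}\Pi_s+2^tU^\dagger\Pi_tU.$$

The sum of the right side over $s\le t$ is at most $JD$. Thus $\Gamma_i\le1$, which proves (9).

Combining (8) and (9), **for every attack, the probability that the weight test is passed and Eve guesses the raw key is at most $e^{-N\theta}$.**

### D. The honest realization

We next check that honest devices pass the test and make few errors. We use $\ln(1+\xi)\ge\xi-\xi^2$ for $|\xi|\le1/2$, and $\ln(1-\xi)\ge-2\xi$ for $0\le\xi\le1/2$.

In a test block the mean of $q$ is $v$. The contribution of these blocks to $\langle\ln g\rangle$ is therefore at least

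$$2\kappa v-12\kappa^2=\frac{bv}{6J}-\frac{b^2}{12J^2}.$$

By (6), the check blocks contribute at least $-\frac16\,b\,(3b+3b)=-b^2$.

The key blocks contribute at least

$$-2\kappa\sum_{s>t}2^{t-s}\Big\{2^{-t}\big[P_0(s)+P_0(t)\big]+2^s\big[P_1(s)+P_1(t)\big]\Big\}.$$

Put $f(s)=2^{-s}P_0(s)+2^sP_1(s)$. Each summand is at most $f(s)+f(t)$, and $\sum_sf(s)\le6b$ by (6). The contribution is thus at least $-12\kappa Jb=-b^2$.

Altogether $\langle\ln g\rangle>\theta$. The honest weights are bounded, independent and identically distributed. By Hoeffding's inequality, (8) fails with exponentially small probability.

The probability that a block is accepted with unequal raw bits is

$$\kappa\sum_{s>t}\big[2^{-t}P_0(t)+2^sP_1(s)\big]\le6\kappa Jb=b^2/2. \tag{12}$$

### E. The key rate

Pad both raw strings with zeros to length $N$. In the honest realization they differ by independent errors, each of probability at most $b^2/2$. The entropy of one such error, in nats, is at most

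$$\frac{b^2}{2}\,(1+J\ln2)<\frac23Jb^2, \tag{13}$$

where we used $J\ge3$. A random linear hash of $\lceil\frac23NJb^2/\ln2\rceil$ bits therefore lets Bob recover Alice's string, except with exponentially small probability (Slepian and Wolf, 1973).

They then compare a further two-universal hash of $\lceil\log_2(1/\epsilon)\rceil$ bits, and abort if it disagrees. This ensures correctness under every attack.

Each disclosed hash bit at most doubles Eve's guessing probability. The additional abort condition cannot increase her joint probability of success. The leftover hash lemma now gives secrecy for

$$\ell=\frac N{\ln2}\Big(\theta-\frac23Jb^2\Big)-3\log_2\frac1\epsilon-O(1). \tag{14}$$

Since $J\ge3$, we have $\theta-\frac23Jb^2\ge b(v-10J^2b)/(6J)$. Also $6\ln2<5$. The rate (5) is therefore achieved, with enough slack to take $\epsilon$ exponentially small in $N$. This completes the proof of the key criterion.

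We shall need one extension. Alice may first apply a local filter $\Phi$ to a block, with $\Phi^\dagger\Phi\le1$, and declare the block idle if the filter fails. Then $\Gamma_i$ is replaced by $\Phi^\dagger\Gamma_i\Phi+1-\Phi^\dagger\Phi\le1$, so (9) is unchanged.

If the honest success probability is $\pi_0>0$, both $\theta$ and the bound (12) are multiplied by $\pi_0$. The left side of (13) becomes $\frac12\pi_0b^2[1+J\ln2+\ln(1/\pi_0)]$. For a filter acting separately on each signal, $\ln(1/\pi_0)$ is linear in $n$, so the rate is still positive for large $n$. It therefore suffices that $\mathcal V>\mathcal B$ holds after filtering.

The same calculation with $\pi_0=1/2$ shows that no quantum storage is needed. Bob can choose each block's setting by a fair coin, and blocks with the wrong setting are declared idle.

## IV. The continuous variable EPR paradox

### A. From inference variances to a key

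Suppose that a real random variable $\xi$ has means $\bar\xi_c$ and standard deviations $\Delta_c$ under $P_c$. Put $d=|\bar\xi_1-\bar\xi_0|$. The unit vectors $\psi_c=\sqrt{P_c}$ have inner product $\mathcal B$, and

$$d\,\mathcal B=\big|\langle(\xi-\bar\xi_0)\psi_0,\psi_1\rangle-\langle\psi_0,(\xi-\bar\xi_1)\psi_1\rangle\big|.$$

The vector $(\xi-\bar\xi_c)\psi_c$ has norm $\Delta_c$ and is orthogonal to $\psi_c$. The right side is thus at most $(\Delta_0+\Delta_1)\sqrt{1-\mathcal B^2}$. For $d>0$ we obtain the known bound (see Nishiyama, 2020)

$$\mathcal B^2\le\frac{(\Delta_0+\Delta_1)^2}{(\Delta_0+\Delta_1)^2+d^2}. \tag{15}$$

Now assume (1). Choose $\delta_x>\Delta_{inf}x$ and $\delta_p>\Delta_{inf}p$ with $\delta_x\delta_p<1$. For a displacement $a>0$, take

$$U=e^{-ia\hat p/2},\qquad w=e^{iap_{est}/2},$$

and let Alice measure $\hat x$. Since $U^\dagger\hat xU=\hat x+a$, she need not displace the mode physically. In key and check blocks she measures $x$ and announces $x+ca$. In test blocks she measures $p$.

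The visibility satisfies

$$\mathcal V\ge\big\langle\cos[a(p-p_{est})/2]\big\rangle>1-a^2\delta_p^2/8. \tag{16}$$

Apply (15) to $\xi=m-x_{est}$, for which $d=a$ and $\Delta_c<\delta_x$. This gives

$$\mathcal B<\Big(1+\frac{a^2}{4\delta_x^2}\Big)^{-1/2}=1-\frac{a^2}{8\delta_x^2}+O(a^4). \tag{17}$$

Because $\delta_p^2<1/\delta_x^2$, we can fix a small $a$ for which the bound (16) exceeds the bound (17).

Finally, round $x_{est}$, $p_{est}$ and Alice's announcement to finite grids. The rounded variables converge in mean square as the grids are refined and extended. The strict inequalities (16) and (17) therefore survive for a suitable finite grid. The key criterion now gives our main conclusion.

**Every realization of the EPR paradox, $\Delta_{inf}x\,\Delta_{inf}p<1$, yields a secret key that is secure with the source and Bob's device untrusted.**

For small $a$, the comparison of $\mathcal V$ with $\mathcal B$ is a comparison of a conditional variance with a Fisher information. Yadin, Fadel and Gessner (2021) introduced that comparison as a test of steering. Section III gives it a cryptographic meaning.

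### B. Gaussian states

Consider a Gaussian state of any finite number of modes. Let $\gamma$ be its covariance matrix, with the vacuum normalized to the identity. Write the quadrature commutators as $[\hat r_j,\hat r_l]=2i\Omega_{jl}$. Two published results concern the condition

$$\gamma+i\,(\Omega_A\oplus0_B)\ge0. \tag{18}$$

Wiseman, Jones and Doherty (2007) showed that (18) gives a model (2) for all of Bob's Gaussian measurements. Lami *et al.* (2019) showed that it is equivalent to the existence of an extension of the state to two copies of Bob's system, each having the original joint state with Alice. Such an extension gives a model (2) for *any* two measurements, by performing one on each copy. In either case Section II.C rules out a key.

If (18) fails, some complex vector $\mathbf u+i\mathbf u'$ has negative expectation in that matrix, so

$$\mathbf u^T\gamma\mathbf u+\mathbf u'^T\gamma\mathbf u'<2\,\mathbf u_A^T\Omega_A\mathbf u'_A.$$

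Rescale so that $\mathbf u_A^T\Omega_A\mathbf u'_A=1$. Then $\hat x=\mathbf u_A\cdot\hat{\mathbf r}_A$ and $\hat p=\mathbf u'_A\cdot\hat{\mathbf r}_A$ are conjugate quadratures. Bob takes $-\mathbf u_B\cdot\hat{\mathbf r}_B$ and $-\mathbf u'_B\cdot\hat{\mathbf r}_B$ as his estimates, with constants added to remove the means. Each is obtained by homodyne detection of his modes. We have $\Delta^2_{inf}x+\Delta^2_{inf}p<2$, and hence $\mathcal E<1$. Section IV.A then supplies a key.

**A Gaussian state yields a key with Gaussian measurements at the untrusted side if and only if some pair of quadratures exhibits the EPR paradox.** Two homodyne settings then suffice. If there is no paradox, no two settings of any kind, acting on individual signals, yield a key.

For Gaussian statistics and optimal estimates, each inference error is Gaussian and independent of Bob's outcome. Before rounding,

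$$\mathcal V=e^{-a^2\Delta^2_{inf}p/8},\qquad\mathcal B=e^{-a^2/(8\Delta^2_{inf}x)},\qquad\mathcal V=\mathcal B^{\,\mathcal E^2}.$$

We can therefore take $n=1$ and choose $a$ so that $\mathcal B$ is just below $2^{-L}$. With fine enough rounding, (5) shows that every rate below

$$\max_{L\ge1}\ \frac{2^{L(1-\mathcal E^2)}-10(2L+1)^2}{5(2L+1)\,4^L} \tag{19}$$

is achievable. This expression is positive for every $\mathcal E<1$.

### C. Effects of loss

Take a two-mode squeezed vacuum with squeezing parameter $r$, whose modes reach ideal detectors with efficiencies $\eta_A$ and $\eta_B$. Reid *et al.* (2009, Sec. V.C) give

$$\mathcal E=1-\eta_A\,\frac{(\cosh2r-1)(2\eta_B-1)}{1-\eta_B+\eta_B\cosh2r}. \tag{20}$$

For this state the Schur complement of Bob's block in $\gamma$ is $\mathcal E$ times the identity, so (18) is equivalent to $\mathcal E\ge1$.

**For any $r>0$ and $\eta_A>0$, homodyne detection yields a key if and only if $\eta_B>1/2$.**

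By comparison, the condition $\mathcal E<2/e$ requires all of $\eta_B>e/(e+2)\approx0.576$, $\eta_A>1-2/e\approx0.264$ and $\cosh2r>e/2$. The limits on squeezing and on loss in the trusted arm disappear altogether.

## V. Discrete spin variables

### A. The spin EPR inequality

Let $H$ and $O$ be observables of a finite-dimensional system held by Alice. Suppose that Bob's inferences violate Robertson's relation,

$$\Delta_{inf}H\,\Delta_{inf}O<\tfrac12\big|\langle[H,O]\rangle\big|. \tag{21}$$

Take $U=e^{-iaH}$ and $w=e^{iaH_{est}}$, and let Alice measure $O$. Then $\mathcal V\ge1-a^2\Delta^2_{inf}H/2$.

For $\xi=m-O_{est}$ we have $d=a|\langle[H,O]\rangle|+O(a^2)$. Given any $\delta>\Delta_{inf}O$, both $\Delta_c$ are below $\delta$ for small $a$. Equation (15) gives

$$\mathcal B\le1-\frac{a^2|\langle[H,O]\rangle|^2}{8\delta^2}+O(a^3).$$

For $\delta$ close enough to $\Delta_{inf}O$ and small $a$, (21) implies $\mathcal V>\mathcal B$. In particular, the spin criterion $\Delta_{inf}J_x\,\Delta_{inf}J_y<|\langle J_z\rangle|/2$ of Reid *et al.* (2009, Sec. IV.B) guarantees a key.

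### B. Two binary measurements

First let Alice hold a qubit, and let Bob's outcomes be $\pm1$. Write $C_1$ for the correlation of her Pauli observable $Z$ with his first setting, and $C_2$ for that of $X$ with his second.

Take $U=X$ and $w(y)=y$, and let Alice measure $Z$. Then $\mathcal V=|C_2|$. The sign $\xi=mk$ has mean $C_1$ under $P_0$ and $-C_1$ under $P_1$. Equation (15) gives $\mathcal B^2\le1-C_1^2$. There is therefore a key whenever

$$C_1^2+C_2^2>1. \tag{22}$$

The general finite-dimensional case reduces to this one, by the duality argument of Wolf, Pérez-García and Fernández (2009). Let $\rho_A$ be Alice's reduced state, and put $D_j=\sigma_{+|j}-\sigma_{-|j}$. A model (2) exists exactly when

$$(\rho_A,D_1,D_2)=\sum_{e_1,e_2=\pm1}(1,e_1,e_2)\,\rho_{e_1e_2}$$

for some positive operators $\rho_{e_1e_2}$. Such triples form a closed convex cone. If there is steering, separation from this cone gives Hermitian operators with

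$$H_0+e_1H_1+e_2H_2\ge0\ \text{ for all signs},\qquad\mathrm{Tr}(H_0\rho_A+H_1D_1+H_2D_2)<0.$$

After a small perturbation and a rescaling, we may assume $0<H_0\le1$.

Alice applies the filter $H_0^{1/2}$. We denote the unnormalized filtered operators by tildes. The Hermitian operators $A_\pm=-H_0^{-1/2}(H_1\pm H_2)H_0^{-1/2}$ have norm at most one, and satisfy

$$\tfrac12\mathrm{Tr}\big[(A_++A_-)\tilde D_1+(A_+-A_-)\tilde D_2\big]>\mathrm{Tr}\,\tilde\rho_A. \tag{23}$$

By linearity we may replace them by extreme points, so that $A_\pm^2=1$.

Jordan's lemma decomposes Alice's space into common irreducible blocks of dimension one or two. Inequality (23) holds on at least one block. It cannot hold on a one-dimensional block, since $-\tilde\rho_A\le\tilde D_j\le\tilde\rho_A$. On a two-dimensional block we can write $A_\pm=Z\cos\varphi\pm X\sin\varphi$.

Alice includes the projection onto that block in her filter. The normalized correlations then obey $C_1\cos\varphi+C_2\sin\varphi>1$, which implies (22). Combining this with Sections II.C and III.E gives the following.

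**If Alice's system is finite-dimensional and Bob has two binary measurements, the realization yields a key if and only if it exhibits steering.**

### C. Werner states and the BB84 threshold

For a Werner state with singlet weight $p_W$, measured in the two BB84 bases, $|C_1|=|C_2|=p_W$. The error rate is $Q=(1-p_W)/2$. Condition (22) gives a key for $p_W>1/\sqrt2$, and Alice needs only her usual $Z$ and $X$ measurements.

For $p_W\le1/\sqrt2$, the four equally likely states with Bloch vectors $p_W(\pm1,0,\pm1)$ provide a model (2). Therefore:

**One-sided device-independent BB84 yields a key if and only if $Q<(2-\sqrt2)/4\approx14.64\%$.**

If Bob's detector has efficiency $\eta$, he can keep the no-click event as a third outcome, with $w=0$. Equations (3) and (4) become

$$\mathcal V=\eta p_W,\qquad\mathcal B=1-\eta+\eta\sqrt{1-p_W^2}.$$

A key thus exists whenever $\eta\,\big(1+p_W-\sqrt{1-p_W^2}\big)>1$.

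For a perfect singlet this reads $\eta>1/2$. That is optimal for two settings, because at $\eta\le1/2$ the device can choose one basis in advance and answer only in that basis. Branciard *et al.* (2012) required $65.9\%$, and Masini and Sarkar (2024) reached $50.1\%$ numerically.

## VI. Outlook

For Gaussian experiments, and for experiments with two binary settings, the boundary of one-sided device-independent key distribution is the boundary of steering. The factor $2/e$ is not a limit on what the EPR correlations can achieve.

Our result determines thresholds, and the rates it guarantees in the newly accessible region are very small. At $\mathcal E^2=0.6$, for example, (19) with $L=41$ gives about $10^{-23}$ bits per pulse. Below $\mathcal E=2/e$ the established one-way protocols remain the practical choice. It would be valuable to know whether a rate polynomial in $1-\mathcal E$ is possible.

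Two further questions remain open here. The first concerns devices with memory between blocks. The proof of (9) does not cover them, whereas Bluhm *et al.* (2026) and Beigi and Tomamichel (2026) treat more general devices for one-way protocols. Public postselection requires particular care in that setting (Sandfuchs and Wolf, 2023).

The second concerns experiments with more settings or outcomes. For these, $\mathcal V>\mathcal B$ remains sufficient, but we have not shown it to be necessary. The three-setting EPR-Bohm paradox, which persists below $p_W=1/\sqrt2$, is the natural case to examine next.

## References

Beigi, S., and M. Tomamichel, 2026, arXiv:2611.05943.

Berta, M., F. Furrer, and V. B. Scholz, 2016, J. Math. Phys. **57**, 015213.

Blakaj, V., K. Horodecki, S. Poszwa, T. Theurer, and M. Winczewski, 2026, arXiv:2611.37775.

Bluhm, A., G. Koßmann, M. Sandfuchs, R. Schwonnek, G. Viola, and R. Wolf, 2026, arXiv:2608.25915.

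Branciard, C., E. G. Cavalcanti, S. P. Walborn, V. Scarani, and H. M. Wiseman, 2012, Phys. Rev. A **85**, 010301(R).

Einstein, A., B. Podolsky, and N. Rosen, 1935, Phys. Rev. **47**, 777.

Furrer, F., *et al.*, 2012, Phys. Rev. Lett. **109**, 100502.

Gohari, A., O. Günlü, and G. Kramer, 2020, IEEE Trans. Inf. Theory **66**, 6303; arXiv:1709.05174.

Hahn, T. A., and E. Y.-Z. Tan, 2022, "Fidelity bounds for device-independent advantage distillation," arXiv:2105.03213.

Koashi, M., 2009, New J. Phys. **11**, 045018.

Kogias, I., A. R. Lee, S. Ragy, and G. Adesso, 2015, Phys. Rev. Lett. **114**, 060403.

König, R., R. Renner, and C. Schaffner, 2009, IEEE Trans. Inf. Theory **55**, 4337.

Lami, L., S. Khatri, G. Adesso, and M. M. Wilde, 2019, Phys. Rev. Lett. **123**, 050501.

Masini, M., and S. Sarkar, 2024, "One-sided DI-QKD secure against coherent attacks over long distances," arXiv preprint.

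Maurer, U. M., 1993, IEEE Trans. Inf. Theory **39**, 733.

Nishiyama, T., 2020, "A tight lower bound for the Hellinger distance with given means and variances," arXiv preprint.

Orlitsky, A., and A. Wigderson, 1993, "Secrecy enhancement via public discussion," in *Proceedings of the IEEE International Symposium on Information Theory*.

Reid, M. D., 1989, Phys. Rev. A **40**, 913.

Reid, M. D., 2000, Phys. Rev. A **62**, 062308.

Reid, M. D., P. D. Drummond, W. P. Bowen, E. G. Cavalcanti, P. K. Lam, H. A. Bachor, U. L. Andersen, and G. Leuchs, 2009, Rev. Mod. Phys. **81**, 1727.

Renner, R., 2005, *Security of Quantum Key Distribution*, Ph.D. thesis (ETH Zürich).

Sandfuchs, M., and R. Wolf, 2023, "Coherent attacks are stronger than collective attacks on DIQKD with random postselection," arXiv preprint.

Slepian, D., and J. K. Wolf, 1973, IEEE Trans. Inf. Theory **19**, 471.

Stasiuk, M., N. Lütkenhaus, and E. Y.-Z. Tan, 2022, arXiv:2212.06975.

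Tan, E. Y.-Z., C. C.-W. Lim, and R. Renner, 2020, Phys. Rev. Lett. **124**, 020502.

Tomamichel, M., and R. Renner, 2011, Phys. Rev. Lett. **106**, 110506.

Walk, N., *et al.*, 2016, Optica **3**, 634; arXiv:1405.6593.

Wiseman, H. M., S. J. Jones, and A. C. Doherty, 2007, Phys. Rev. Lett. **98**, 140402.

Wolf, M. M., D. Pérez-García, and C. Fernández, 2009, Phys. Rev. Lett. **103**, 230402.

Yadin, B., M. Fadel, and M. Gessner, 2021, Nat. Commun. **12**, 2410.

Zhang, Y., H. Fu, and E. Knill, 2020, Phys. Rev. Research **2**, 013016.
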